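# On the Complexity of Tame Real Functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that every bounded set or function defined by a first-order formula from arithmetic, comparisons, $\exp$, erf, $\Gamma$ on $(0,\infty)$, $\zeta$ on $(1,\infty)$ and poly-time analytic functions on compact boxes is computable in polynomial time. So are its volume and its integrals. The functions may be discontinuous or multi-valued, and are computed in the graph sense of [Brv05]. The result is unconditional, and follows from a general closure theorem for o-minimal structures.

## 1 Introduction

This paper asks whether a real function that is simple to describe must also be fast to compute.

The two standard models make different functions simple. In the BSS model [BCSS98] case distinctions are free, but $e^x$ is out of reach. In the bit model [Ko91] it is the other way around. Braverman [Brv05] reconciled the two by computing a function through its graph, and defined polynomial time for discontinuous and multi-valued functions. He checked that the step function and the complex square root come out as easy. One would like a general theorem behind such examples, covering the functions that one actually writes down in analysis.

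There are good reasons to doubt such a theorem, because the operations used in descriptions do not preserve polynomial time. Maximization of poly-time $C^\infty$ functions is NP-hard, and their integration is #P-hard [Fri84, Ko91]. The distance function of a poly-time planar set can be NP-hard [Brv05]. The intersection of two computable compact sets need not be computable at all.

The known positive results avoid these difficulties by assuming regularity. Maximization and integration are easy for analytic functions on a compact interval [Mül87, KF88], and for Gevrey functions [KMRZ15]. These classes are not closed under case distinctions or quantifiers, and they exclude singularities. For wider classes the known bounds are much weaker. Tent and Ziegler [TZ10] work with lower elementary complexity. Gao, Avigad and Clarke [GAC12] treat formulas with bounded quantifiers up to a tolerance, and obtain bounds in the polynomial hierarchy.

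We show that none of the hardness phenomena above occurs for a set or function with a first-order definition in the classical functions listed in the abstract. The definition may use exact comparisons, any number of alternating quantifiers over all of $\mathbb R$, and intermediate values of any size. To our knowledge the result is new already for formulas that use only arithmetic and $\exp$. No conjecture is needed, although the theory of the real exponential field is only known to be decidable under Schanuel's conjecture [MW96].

**Example:** The function
$$h(x,y)=\exp\left(e^{1/x}+y\,e^{-e^{1/x}}\right)-\exp\left(e^{1/x}\right)$$
is bounded on $(0,1]^2$. At $x=2^{-n}$ each of the two terms has about $e^{2^n}$ digits, and nearly all of them cancel. Here the cancellation can be removed by hand. Our theorem implies that the cost of every such cancellation can be avoided, even when it occurs under quantifiers.

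The proof constructs, in polynomial time, a semialgebraic set within $2^{-n}$ of the given set. We first show that approximability of this kind survives all first-order operations in a polynomially bounded o-minimal structure. That argument fails in the presence of $\exp$. We therefore rewrite the formula using only logarithms, and prove that away from a lower-dimensional set every quantity in the new formula is either zero or of polynomial size. Related approximations by polylogarithmically many charts appear in Diophantine geometry [BN19, CPW20, BNZ24]. We do not use those results.

In section 2 we state the theorems and check that the classical functions satisfy their hypotheses. Section 3 treats polynomially bounded structures, and section 4 adds the exponential. In section 5 we derive the complexity bounds and discuss their limits.

## 2 Tame Sets and Functions

### 2.1 The Model of Computation

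We use the maximum norm; the choice of norm plays no role. We set $\operatorname{dist}(x,\emptyset)=\infty$, and write $H$ for the Hausdorff distance, with $H(\emptyset,\emptyset)=0$. Poly-time real numbers and poly-time continuous functions are as in [Ko91].

We recall two notions from [Brv05]. A bounded set $X$ is *poly-time computable* if a machine, given a dyadic point $p$ and $n$, runs in time polynomial in $n$, outputs 1 if $\operatorname{dist}(p,X)<2^{-n}$, and outputs 0 if $\operatorname{dist}(p,X)\ge 2\cdot2^{-n}$. A bounded multi-valued function $f$ on a bounded domain is *graph-computable in poly-time* if a machine with an oracle for a point $x$ of the domain, on input $(m,p,n)$, runs in time polynomial in $m+n$ and outputs

- 1, if $|y-p|<2^{-n}$ for some $y\in f(x)$;
- 0, if $|y-p|\ge2\cdot 2^{-n}$ for all $y\in f(B(x,2^{-m}))$.

We will work with a stronger notion. A *semialgebraic formula* is a Boolean combination of sign conditions on integer polynomials, written densely with coefficients in binary.

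**Definition 1** *A sequence of sets $S_n\subset\mathbb R^k$ is* feasible *if a Turing machine, given $n$, writes a semialgebraic formula for $S_n$ in time $n^{O(1)}$. A bounded set $X$ is* approximable *if there is a feasible sequence with $H(X,S_n)\le2^{-n}$.*

The only algorithm we need from real algebraic geometry is the following [Col75, Ren92].

**(Q)** *When the total number of variables is fixed, quantifiers over the real field can be eliminated in polynomial time.*

Thus a sequence defined from feasible sequences by a fixed first-order formula is feasible. In particular, we can and will take the approximants $S_n$ to be closed. By shifting the index, it is always enough to construct $S_n$ for large $n$ and with error $O(2^{-n})$.

### 2.2 The Main Theorems

**Definition 2** *A subset of $\mathbb R^k$ is* tame *if it is defined by a first-order formula over $(\mathbb R,+,\cdot,<,0,1)$ that may also use*

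1. *$\exp$ and $\operatorname{erf}$ on $\mathbb R$, $\Gamma$ on $(0,\infty)$ and $\zeta$ on $(1,\infty)$;*
2. *poly-time computable real constants;*
3. *poly-time functions on compact rational boxes that are analytic in a neighborhood of the box.*

*A function, possibly multi-valued, is tame if its graph is.*

For instance, $\ln x$, $x^y$, $\arctan x$, and $\sin x$ on a bounded rational interval are tame. Tameness is preserved by case distinctions, composition, inversion, differentiation, limits and suprema over tame sets. The next theorem therefore applies to the outcome of all these operations.

**Theorem 3** *Let $X$ be a bounded tame set, and let $f$ be a bounded tame function on a bounded domain.*

1. *$X$ is poly-time computable. If $X\neq\emptyset$, so is its distance function on any rational box. Also, $X$ is decided with error $\varepsilon$ by a constant-free BSS machine in time polynomial in $\log(1/\varepsilon)$.*
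2. *$f$ is graph-computable in poly-time.*
3. *Given a rational box $B$, the volume of $X\cap B$ can be computed within $2^{-n}$ in time polynomial in $n$ and the bit size of $B$. If $f$ is single-valued and real, the same holds for $\int_Bf$, with $f$ extended by zero.*

Theorem 3 comes from a statement that does not mention particular functions, apart from $\exp$. An expansion of the real field is *o-minimal* if every subset of $\mathbb R$ definable with parameters is a finite union of points and intervals. It is *polynomially bounded* if every such definable function of one variable is $O(t^q)$ at $+\infty$ for some $q$.

**Theorem 4** *Let $P_1,\dots,P_s$ be compact approximable sets, one of which is the graph of $\exp$ on $[0,1]$. Suppose that $\mathcal R_0=(\mathbb R,+,\cdot,<,P_1,\dots,P_s)$ is o-minimal and polynomially bounded, and let $\mathcal R=(\mathcal R_0,\exp)$. Let $X$ be a bounded set definable in $\mathcal R$ without parameters. Then*

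1. *$X$ is approximable;*
2. *there is a feasible sequence $X_n$ with $\operatorname{vol}(X\triangle X_n)\le2^{-n}$.*

From now on, *$\mathcal R_0$-set* and *$\mathcal R$-set* mean a set definable without parameters in the respective structure. An *$\mathcal R_0$-function* is a total function $\mathbb R^m\to\mathbb R$ whose graph is an $\mathcal R_0$-set. We use the conventions $1/0=0$ and $\ln0=0$.

### 2.3 Basic Properties

We use the standard facts on o-minimal structures from [Dri98]. These are $C^1$ cell decomposition, the inequality $\dim(\overline S\setminus S)<\dim S$, and the uniform bound on the number of connected components in a definable family.

Polynomial boundedness of $\mathcal R_0$ enters in two forms. The first is immediate from the definition. The second is due to Miller [Mil94, Proposition 5.2].

**(P1)** *Suppose that, for every $t>0$, an $\mathcal R_0$-definable property $\Phi(t,\delta)$ holds for all sufficiently small $\delta>0$. Then there is $q\ge1$ such that $\Phi(t,\delta)$ holds for all small $t$ and all $0<\delta\le t^q$.*

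**(P2)** *For every $\mathcal R_0$-function $\varphi(z,t)$ there is $q$ such that, for each fixed $z$, $\varphi(z,t)=O(t^q)$ as $t\to+\infty$.*

**Lemma 5** *For every $\mathcal R_0$-function $\varphi(z,t)$, with $t\in\mathbb R$, there are $q\in\mathbb N$ and $\mathcal R_0$-functions $a(z),s_1(z),\dots,s_p(z)$ such that*
$$|\varphi(z,t)|\le a(z)\Big(1+|t|+\sum_j\frac1{|t-s_j(z)|}\Big)^q .$$

**Proof:** By cell decomposition, choose the $s_j(z)$ to include all discontinuities of $\varphi(z,\cdot)$. Choose $q$ by applying (P2) to the functions $\varphi(z,\pm t)$ and $\varphi(z,s_j(z)\pm1/t)$. For fixed $z$, the ratio of $|\varphi(z,t)|$ to the $q$-th power above is then bounded near infinity and near each $s_j(z)$. It is bounded elsewhere by continuity. Let $a(z)$ be its supremum. ∎

### 2.4 Examples of Approximable Sets

**Lemma 6** *Let $F$ be holomorphic and bounded by $M$ on the polydisc $|z_i-c_i|<2^{k+2}\ell_i$ in $\mathbb C^k$, with $c$ real. Interpolate $F$ by a polynomial of degree $r$ in each variable on the equally spaced grid in the real box $|x_i-c_i|\le\ell_i$. Then the error on the box is $O(2^{-r}M)$. An error $\eta$ in the grid values adds at most $2^{kr}\eta$.*

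**Proof:** The Taylor polynomial of degree $r$ in each variable has error $O(2^{-(k+2)r}M)$ on the box. In one variable the $i$-th Lagrange basis polynomial is bounded by $\binom ri$, so the interpolation operator has norm at most $2^{kr}$. ∎

**Lemma 7** *Every tame set is an $\mathcal R$-set for some structure $\mathcal R$ as in theorem 4.*

**Proof:** A formula uses finitely many constants and analytic functions. The singleton of a poly-time constant is approximable. The graph of a function as in definition 2(3) is approximable by lemma 6, applied on a fixed subdivision of its box. Take these sets among the $P_i$, together with $\{\pi\}$ and the graphs of $\exp$ on $[0,1]$, erf on $[-1,1]$ and $(s-1)\zeta(s)$ on $[1,3]$. Add the graphs of
$$
\begin{aligned}
f_1(x)&=\mu(1/x) &&\text{on }[0,1],\\
f_2(x)&=\zeta(-\ln x)=\textstyle\sum_{j\ge1}x^{\ln j} &&\text{on }[0,\tfrac18],\\
f_3(x)&=\textstyle\int_0^\infty e^{-t}(1+xt)^{-1/2}\,dt &&\text{on }[0,1],
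\end{aligned}
$$
extended continuously to 0. Here $\mu(z)=\ln\Gamma(z)-(z-\frac12)\ln z+z-\frac12\ln2\pi$. Together with $\exp$, these define $\Gamma$, $\zeta$ and erf on the required domains. For this we use $\Gamma(z+1)=z\Gamma(z)$ and $1-\operatorname{erf}z=e^{-z^2}f_3(z^{-2})/(\sqrt\pi z)$ for $z\ge1$.

Each $f_i$ is holomorphic and uniformly bounded on the discs $|z-x|<x/2$, where $x>0$ is in its domain. Each also satisfies $|f_i(x)-f_i(0)|=O(x^{1/2})$. For $f_2$ and $f_3$ both claims are clear from the formulas. For $f_1$ they follow from Binet's bound $|\mu(z)|\le1/(12\operatorname{Re}z)$ on the right half-plane.

The $f_i$ can be evaluated at rational points in poly-time, using Stirling's series, Euler–Maclaurin summation, and the power and asymptotic series for erf [BZ10, Chapter 4]. Replace $f_i$ by $f_i(0)$ on $[0,2^{-2n}]$. Cut the rest of its domain into $O(n)$ intervals, each short compared with its distance from 0, and apply lemma 6. This shows that the graphs are approximable.

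Rolin, Servi and Speissegger [RSS24, Main Theorem and the discussion following it] construct a polynomially bounded o-minimal structure $\mathbb R_{\mathcal G^*}$. It defines all analytic functions restricted to compact boxes, $f_1$, $f_2$, and the sums near 0 of power series that are multisummable in the positive direction. The function $f_3$ is such a sum, being the Borel sum of its Taylor series. So $\mathcal R_0$ is a reduct of $\mathbb R_{\mathcal G^*}$ with parameters, and is therefore o-minimal and polynomially bounded. ∎

## 3 The Polynomially Bounded Case

Let $\mathcal K$ be the class of compact approximable $\mathcal R_0$-sets. Let $\mathcal B$ be the class of finite unions of sets $A\setminus B$ with $A,B\in\mathcal K$. Put $\sigma(t)=t/(1+|t|)$. This is a 1-Lipschitz semialgebraic bijection $\mathbb R\to(-1,1)$, which we apply coordinatewise. We will show:

**Theorem 8** *If $X$ is an $\mathcal R_0$-set, then $\sigma(X)\in\mathcal B$.*

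The difficulty is that an approximation does not see lower-dimensional holes in a set, while a negation turns these holes into the whole set. We recover the holes by induction on the dimension. This idea goes back to theorems of the complement, as in [Wil99, MS99].

### 3.1 Operations on Compact Sets

For compact $A,B\subset\mathbb R^k$ write
$$D(A,B)=\{(a,\delta)\in A\times[0,1]:\operatorname{dist}(a,B)\ge\delta\}.$$

**Lemma 9** *$\mathcal K$ is closed under products, finite unions, and permutations and projections of coordinates. If $A,B\in\mathcal K$, then $A\cap B$, $\overline{A\setminus B}$ and $D(A,B)$ are in $\mathcal K$.*

**Proof:** The first sentence follows from (Q). Let $\tilde A,\tilde B$ be approximants with error $\eta$, and let $t=2^{-n}$. In each case below $\eta=2^{-O(n)}$ will suffice, so the sets constructed are feasible by (Q).

For the intersection, take the set of points within $\eta$ of both $\tilde A$ and $\tilde B$. It contains $A\cap B$, and its points are within $2\eta$ of both $A$ and $B$. By compactness, all points within $2\eta$ of both $A$ and $B$ are within $t$ of $A\cap B$ once $\eta$ is small. By (P1), $\eta=t^q$ is small enough.

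For the difference, the sets $A_\delta=\{a\in A:\operatorname{dist}(a,B)\ge\delta\}$ increase to $A\setminus B$ as $\delta\to0$. By compactness and (P1), $H(A_\delta,\overline{A\setminus B})\le t$ for $\delta=t^q$. Take $\eta=\delta/8$ and
$$S=\{x\in\tilde A:\operatorname{dist}(x,\tilde B)\ge\delta/2\}.$$
Every point of $A_\delta$ is within $\eta$ of $S$, and every point of $S$ is within $\eta$ of $A\setminus B$. So $H(S,\overline{A\setminus B})\le t+\eta$.

Finally, $\{(x,\delta)\in\tilde A\times[0,1]:\operatorname{dist}(x,\tilde B)+2\eta\ge\delta\}$ is within $4\eta$ of $D(A,B)$. ∎

It follows that $\mathcal B$ is closed under products, finite unions, intersections and differences.

### 3.2 Projections

**Lemma 10** *$\mathcal B$ is closed under coordinate projections.*

**Proof:** It is enough to consider $S=\pi(A\setminus B)$ with $A,B\in\mathcal K$. We use induction on $\dim S$, the empty set being trivial. By lemma 9 the following sets are in $\mathcal K$:
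$$Y=\overline S=\pi(\overline{A\setminus B}),\qquad T=(\pi\times\mathrm{id})(D(A,B)),$$
$$Z=\{x:(x,0)\in\overline{(Y\times[0,1])\setminus T}\}.$$
The fibers $T_\delta=\{x:(x,\delta)\in T\}$ are compact, and for $\delta>0$ they increase to $S$ as $\delta\to0$. If $x\in Y\setminus S$, then $(x,\delta)\notin T$ for all $\delta>0$, so $x\in Z$. Hence
$$S=(Y\setminus Z)\ \cup\ \pi\big((A\cap\pi^{-1}Z)\setminus B\big).$$
The second set is $S\cap Z$, and $A\cap\pi^{-1}Z\in\mathcal K$. The induction hypothesis finishes the proof once we know that $\dim Z<\dim Y$.

Suppose that $\dim Z=\dim Y$. Decompose $Y$ into cells compatible with $Z$ and $S$, and take a cell of top dimension inside $Z$. It lies in $S$, because $Y\setminus S$ has smaller dimension. Remove from it the closures of all the other cells. What remains is a nonempty set $U\subset Z\cap S$ that is open in $Y$.

The closed sets $T_{1/j}$ cover $U$. By Baire's theorem, some $T_\delta$ with $\delta>0$ contains a nonempty $V\subset U$ that is open in $Y$. Then $V\times[0,\delta)$ is open in $Y\times[0,1]$ and contained in $T$. So $V$ does not meet $Z$, a contradiction. ∎

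**Proof of theorem 8:** The class of sets $X$ with $\sigma(X)\in\mathcal B$ contains all sets given by semialgebraic formulas. Indeed, a bounded set of this kind is a finite union of differences of compact ones. The class contains the $P_i$, because $\sigma$ is Lipschitz and semialgebraic. It is closed under Boolean operations, products, permutations of coordinates and, by lemma 10, projections. Hence it contains every $\mathcal R_0$-set. ∎

## 4 The Exponential Function

Lemma 9 does not carry over to $\mathcal R$, because (P1) fails there. Two curves can be $e^{-1/x}$-close without meeting, and then no approximation of polynomial precision tells them apart. We get around this by removing $\exp$ from the formula.

### 4.1 Logarithmic Functions

A *tower* on $\mathbb R^k$ is a list of functions $w_1,\dots,w_r$. The first $k$ are the coordinates $x_1,\dots,x_k$. Each later one has the form
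$$w_i=\ln|g_i(w_1,\dots,w_{i-1})|,$$
where $g_i$ is an $\mathcal R_0$-function. Let $\mathcal H_i$ consist of the functions $\varphi(w_1,\dots,w_i)$, where $\varphi$ is an $\mathcal R_0$-function. A function on $\mathbb R^k$ is *logarithmic* if it belongs to $\mathcal H_r$ for some tower. Towers can be concatenated, so the logarithmic functions are closed under $\mathcal R_0$-functions and under $\ln|\cdot|$.

**Theorem 11** *The characteristic function of every $\mathcal R$-set is logarithmic.*

This is a form of the quantifier elimination of van den Dries, Macintyre and Marker [DMM94], which builds on work of Ressayre. The argument below is theirs. We include it because we need it for a general $\mathcal R_0$ and with $\ln$ alone.

Let $L$ be the language of ordered rings with a symbol for every $\mathcal R_0$-function. Every $L$-substructure of a model of $\operatorname{Th}(\mathcal R_0)$ is elementary. Let $\Lambda$ be the field of exponents $\lambda$ for which $t^\lambda$ is definable in $\mathcal R_0$. These functions, and the numbers $\lambda$, are definable without parameters [Mil94]. In a model, let $v$ be the valuation whose ring is the convex hull of $\mathbb Z$. We use two published results.

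**(E)** [DS00, Theorem B] *$\mathcal R$ is o-minimal, and its theory has quantifier elimination in $L\cup\{\exp,\ln\}$, where $\ln t=0$ for $t\le0$.*

**(W)** (Wilkie's inequality [Dri97, §5]) *Let $F$ be a model of $\operatorname{Th}(\mathcal R_0)$, and let $F\langle y\rangle$ be the $L$-structure generated by $F$ and one element $y$ of an elementary extension. Then $v(F\langle y\rangle^\times)/v(F^\times)$ has dimension at most 1 over $\Lambda$.*

**Proof of theorem 11:** It suffices to show that $\operatorname{Th}(\mathcal R)$ has quantifier elimination in $L\cup\{\ln\}$. Let $K,K'$ be models, let $F\subset K$ be an $L$-substructure closed under $\ln$, and let $\iota:F\to K'$ be an embedding that preserves $L$ and $\ln$. By the usual test, we must show that $\iota$ preserves all formulas. By Zorn's lemma we may assume that $(F,\iota)$ is maximal. We show that $F$ is closed under $\exp$. Then $\iota$ also preserves $\exp$, and (E) finishes the proof.

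Suppose that $g\in F$ and $y=\exp g\notin F$. If $v(y)=v(a)$ for a positive $a\in F$, then $g-\ln a$ is bounded by an integer. On bounded intervals $\exp$ is $\mathcal R_0$-definable, so $y=a\exp(g-\ln a)\in F$, which is false. Hence $v(y)\notin v(F^\times)$.

Put $y'=\exp(\iota g)$. For positive $a\in F$, comparing $a$ with $y$ is the same as comparing $\ln a$ with $g$, and hence as comparing $\iota a$ with $y'$. So $y$ and $y'$ realize corresponding cuts. By o-minimality, $\iota$ extends to an $L$-embedding of $F\langle y\rangle$ that sends $y$ to $y'$.

By (W), every positive $b\in F\langle y\rangle$ can be written as $b=ay^\lambda u$, with $0<a\in F$, $\lambda\in\Lambda$ and $1/N\le u\le N$ for some integer $N$. Then
$$\ln b=\ln a+\lambda g+\ln u .$$
On $[1/N,N]$ the logarithm is $\mathcal R_0$-definable. So the right-hand side lies in $F\langle y\rangle$, and $\iota$ maps it to $\ln\iota b$. This contradicts maximality. ∎

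### 4.2 The Size of a Logarithmic Function

Let $\Omega=[-1,1]^k$. Call a closed $\mathcal R$-set $Z\subset\mathbb R^k$ *thin* if it has dimension less than $k$, and put
$$\rho_Z(x)=\min\left(\tfrac12,\operatorname{dist}(x,Z)\right).$$
A function $h$ is *moderate* if there are a thin $Z$ and an integer $C$ such that $|h|\le\rho_Z^{-C}$ on $\Omega\setminus Z$. The inequality persists when $Z$ or $C$ is enlarged. Moderate functions form a ring that contains the bounded functions.

**Theorem 12** *Every logarithmic function is moderate.*

If $h$ is logarithmic, so is $1/h$. The theorem therefore gives a gap: for suitable $Z$ and $C$, at every point of $\Omega\setminus Z$,
$$h(x)=0\qquad\text{or}\qquad\rho_Z(x)^C\le|h(x)|\le\rho_Z(x)^{-C}.\tag{1}$$
This is what will let us carry out exact zero tests with $O(n)$ bits. For restricted analytic functions, related estimates come from the preparation theorem of Lion and Rolin [LR97]. Our proof is direct. It rests on the fact that differentiation removes the last logarithm.

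**Proof:** Fix a tower. We first claim that, outside a thin set, the partial derivatives of a function in $\mathcal H_i$ agree with functions in $\mathcal H_i$, and those of $w_{i+1}$ also agree with functions in $\mathcal H_i$.

Given an $\mathcal R_0$-function $\varphi$ on $\mathbb R^i$, decompose $\mathbb R^i$ into cells on each of which $\varphi$ is the restriction of a definable $C^1$ function on an open set. Outside a thin set, the map $w=(w_1,\dots,w_i)$ is $C^1$ and locally stays in one cell. There the chain rule gives
$$\partial_j(\varphi\circ w)=\sum_{l\le i}\psi_l(w)\,\partial_jw_l$$
for some $\mathcal R_0$-functions $\psi_l$. The derivatives of a coordinate are constant. If $w_{i+1}=\ln|g|$ with $g\in\mathcal H_i$, then $\partial_jw_{i+1}=\partial_jg/g$ outside a thin set. The claim follows by induction on $i$.

We now prove by induction on $i$ that every function in $\mathcal H_i$ is moderate. The class $\mathcal H_0$ consists of constants. For the step, lemma 5 shows that it is enough to treat $w_i$ and the functions $1/(w_i-s)$ with $s\in\mathcal H_{i-1}$. The function $w_i$ is moderate, since it is either a coordinate or satisfies $|w_i|\le|g|+|1/g|$ with $g\in\mathcal H_{i-1}$.

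Let $h=w_i-s$. By the claim, each $\partial_jh$ agrees outside a thin set with a function in $\mathcal H_{i-1}$. Apply the induction hypothesis to the reciprocals of these functions. We obtain $Z$ and $C$ such that, on $\Omega\setminus Z$, each $\partial_jh$ is either zero or at least $\rho_Z^C$ in absolute value. Enlarge $Z$ so that it contains $\partial\Omega$, so that $h$ is $C^1$ outside $Z$, and so that $h$ and all $\partial_jh$ have constant signs ($+$, $-$ or $0$) on each of the finitely many components of $\Omega\setminus Z$.

On a component where all $\partial_jh$ vanish, $h$ is constant, so $1/h$ is bounded. On any other component, some $\partial_jh$ is nowhere zero, and so is $h$. Take $x$ there and put $\rho=\rho_Z(x)$. Move from $x$ a distance $\rho/2$ along the $j$-th axis, in the direction in which $|h|$ decreases. This segment stays in the component, and $|\partial_jh|\ge(\rho/2)^C$ on it. Since $h$ does not reach zero,
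$$|h(x)|\ge(\rho/2)^{C+1}\ge\rho^{2C+2}.$$
Thus $1/h$ is moderate. ∎

### 4.3 Approximating Logarithmic Functions

Call $h$ *generically approximable* if there are a thin $Z$ and a feasible sequence $R_n\subset\mathbb R^k\times\mathbb R$ with the following property. For every $x\in\Omega$ with $\rho_Z(x)\ge2^{-n}$, the fiber $R_n(x)$ is nonempty, and all its points are within $2^{-n}$ of $h(x)$. The algorithm is not required to know $Z$.

**Theorem 13** *Every logarithmic function is generically approximable.*

**Proof:** We proceed along the tower. The coordinates are generically approximable, and there are two kinds of steps. In each we enlarge $Z$ and $C$ to serve the finitely many functions involved, and consider a point $x\in\Omega$ with $\rho_Z(x)\ge2^{-n}$.

**Step 1: from $g\in\mathcal H_i$ to $\ln|g|$.** By (1), either $g(x)=0$ or $2^{-Cn}\le|g(x)|\le2^{Cn}$. Let $z$ approximate $g(x)$ within $2^{-(C+1)n-3}$. If $|z|<2^{-Cn-1}$, then $g(x)=0$, and the value is 0. Otherwise $\ln|z|$ is within $2^{-n-2}$ of $\ln|g(x)|$. In that case $|z|$ lies in one of $O(n)$ intervals $[2^{j-1},2^j]$. There $\ln|z|=j\ln2+\ln(2^{-j}|z|)$ is approximated within $2^{-n-2}$ by a rational polynomial of degree $O(n)$. By (Q), this defines a feasible $R_n$.

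**Step 2: from $w=(w_1,\dots,w_i)$ to $h=\varphi(w)$, for $i\ge k$.** Let $G$ be the image under $\sigma$ of the graph of $\varphi$. By theorem 8, $G=\bigcup_l(A_l\setminus B_l)$ with $A_l,B_l\in\mathcal K$. For $t>0$ put
$$G_t=\bigcup_l\{p\in A_l:\operatorname{dist}(p,B_l)\ge t\}.$$
This is a compact subset of $G$, so it is the graph of a uniformly continuous function. By (P1) there is $q\ge1$ such that, for small $t$,
$$(a,b),(a',b')\in G_t,\ \ |a-a'|\le t^q\quad\Longrightarrow\quad|b-b'|\le t.\tag{2}$$

Let $p(x)=(\sigma(w(x)),\sigma(h(x)))\in G$. The largest $\delta\le1$ with $p(x)\in G_\delta$ is a positive function of $x$ that belongs to $\mathcal H_i$. Applying (1) to this function and to $h$ gives
$$p(x)\in G_{2^{-Cn}},\qquad|h(x)|\le2^{Cn}.$$

Set $t=2^{-(2C+1)n-5}$ and $\eta=t^q/4$. Take approximants $\tilde A_l,\tilde B_l$ with error $\eta$, and put
$$\tilde G=\bigcup_l\{p\in\tilde A_l:\operatorname{dist}(p,\tilde B_l)\ge2t\}.$$
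Every point of $G_{3t}$ is within $\eta$ of $\tilde G$, and every point of $\tilde G$ is within $\eta$ of $G_t$. We put $(x,y)$ in $R_n$ if there are a tuple $\tilde w$ and a point $(a',b')\in\tilde G$ such that

- each $\tilde w_l$ lies in the fiber over $x$ of the approximation to $w_l$ with error $\eta$;
- $|a'-\sigma(\tilde w)|\le2\eta$ and $|b'-\sigma(y)|\le\eta$.

Since $\eta=2^{-O(n)}$, this sequence is feasible by (Q).

The fiber $R_n(x)$ contains $h(x)$, because $p(x)\in G_{3t}$. Conversely, let $y\in R_n(x)$. Then there is $(a'',b'')\in G_t$ with $|a''-\sigma(w(x))|\le4\eta=t^q$ and $|b''-\sigma(y)|\le2\eta$. By (2), $|\sigma(y)-\sigma(h(x))|\le2t$. Since $|h(x)|\le2^{Cn}$, the function $\sigma^{-1}$ has Lipschitz constant at most $2^{2Cn+4}$ within distance $2t$ of $\sigma(h(x))$. Hence $|y-h(x)|\le2^{-n}$. ∎

### 4.4 Approximating Sets

Apply theorems 11 and 13 to the characteristic function of an $\mathcal R$-set $Y\subset\mathbb R^k$, and round the approximate values. We obtain a thin $Z$ and a feasible sequence $Y_n\subset\Omega$ such that
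$$x\in\Omega,\ \ \rho_Z(x)\ge2^{-n}\quad\Longrightarrow\quad(x\in Y_n\iff x\in Y).\tag{3}$$
It remains to deal with the points near $Z$. The next lemma is Vitushkin's classical counting argument (see [YC04]).

**Lemma 14** *For every thin $Z\subset\mathbb R^k$ there is $N$ with the following property. For every axis-parallel cube $Q$ of side $\ell$ and every integer $K\ge1$, the points of $Q$ within $\ell/K$ of $Z$ have volume at most $(N/K)\operatorname{vol}Q$.*

**Proof:** Take a grid of mesh $\ell/K$ with no vertex in $Z$, which is possible since $Z$ is a null set. If a closed grid cube meets $Z$, consider a face of least dimension $j\ge1$ that meets $Z$. The boundary of this face misses $Z$. So its relative interior contains a whole connected component of the intersection of $Z$ with the $j$-plane of the face.

By o-minimality each plane carries a bounded number of such components. Only $O(K^{k-j})$ grid $j$-planes pass near $Q$. Thus $O(K^{k-1})$ grid cubes near $Q$ meet $Z$. Enlarged three times, they cover the points in question. ∎

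**Proof of theorem 4:** After scaling, assume that $\emptyset\ne X\subset[-\frac12,\frac12]^k$. Part 2 follows from (3) with $Y=X$ and lemma 14.

For part 1, apply (3) in $\mathbb R^{k+1}$ to
$$Y=\{(x,t):\operatorname{dist}(x,X)<t\}.$$
Let $K=2^c\ge2$ exceed the constant $N$ of lemma 14. Then every cube of side $\ell$ contains a point at distance more than $\ell/K$ from $Z$. Put $\varepsilon=2^{-n}$ and $m=n+2c$, with $n$ large. Let $S_n$ be the set of $x$ such that, for some $t\le3\varepsilon$, the cube of side $\varepsilon/K$ centered at $(x,t)$ is contained in $Y_m$. This sequence is feasible by (Q).

Suppose that $x\in S_n$. Its cube contains a point $(x',t')$ at distance more than $\varepsilon/K^2=2^{-m}$ from $Z$. By (3) this point is in $Y$. So $\operatorname{dist}(x',X)<t'\le4\varepsilon$, and $\operatorname{dist}(x,X)\le5\varepsilon$.

Suppose that $a\in X$. The cube of side $\varepsilon$ centered at $(a,\frac52\varepsilon)$ contains a point $(x,t)$ at distance more than $\varepsilon/K$ from $Z$. Every point $(x',t')$ of the cube of side $\varepsilon/K$ around $(x,t)$ is at least $2^{-m}$ away from $Z$, and satisfies $|x'-a|<\varepsilon<t'$. So this smaller cube lies in $Y$, and by (3) in $Y_m$. Hence $x\in S_n$, and $|x-a|\le\varepsilon$.

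Thus $H(X,S_n)\le5\varepsilon$. ∎

## 5 Complexity of Tame Functions

We now prove theorem 3. By lemma 7, theorem 4 applies to every bounded tame set.

### 5.1 Sets and Functions

**Proof of theorem 3, parts 1 and 2:** Let $S$ approximate $X$ with error $2^{-n-3}$. Round the query point to $O(n)$ bits. By (Q) we can compare its distance from $S$ with a rational threshold in poly-time. One comparison answers the pixel query, and binary search gives the distance function. For the BSS statement, the machine writes down a formula for the closed $2^{-n-3}$-neighborhood of $S$ and evaluates it on its real input.

For part 2, let $\eta=2^{-(m+n+3)}$, and let $S$ approximate the graph of $f$ with error $\eta$. Let $\tilde x,\tilde p$ be dyadic points within $\eta$ of $x,p$. Using (Q), output 1 if and only if
$$\exists(x',y')\in S:\quad|x'-\tilde x|\le2\eta,\quad|y'-\tilde p|<\tfrac32\cdot2^{-n}.$$
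If some $y\in f(x)$ has $|y-p|<2^{-n}$, the output is 1. If the output is 1, the graph contains a point $(x'',y'')$ with $|x''-x|\le5\eta<2^{-m}$ and $|y''-p|<\frac32\cdot2^{-n}+3\eta<2\cdot2^{-n}$. So the output is 0 whenever it has to be. ∎

If $f$ is single-valued and has a polynomial modulus of continuity, it is then poly-time in the classical sense, by [Brv05, Theorem 20].

### 5.2 Volumes and Integrals

Lairez, Mezzarobba and Safey El Din [LMS19] compute the volume of a fixed compact basic semialgebraic set in quasi-linear time in the precision. Our formulas grow with $n$, so we need a bound that is also polynomial in the formula. We include a proof of this auxiliary fact. It combines cylindrical decomposition [Col75] with a crude version of the complex cells of [BN19].

**Lemma 15** *Fix $k$. Given $n$ and a semialgebraic formula for $S\subset[-1,1]^k$, one can compute $\operatorname{vol}S$ within $2^{-n}$ in time polynomial in $n$ and the length of the formula.*

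**Proof:** We write "poly" for any quantity bounded by a polynomial in $n$ and the length of the formula.

**The cells.** Let $F_k$ be the product of $x_k^2-1$ and the nonzero polynomials in the formula. Given $F_j(x',x_j)$, where $x'=(x_1,\dots,x_{j-1})$, let $Q_j$ be the primitive squarefree part, as a polynomial in $x_j$, of
$$\operatorname{Res}_y\big(F_j(x',y),F_j(x',2x_j-y)\big).$$
Put
$$F_{j-1}=(x_{j-1}^2-1)\cdot\operatorname{lc}(F_j)\cdot\operatorname{Res}_{x_j}(Q_j,\partial Q_j/\partial x_j),$$
where lc is the leading coefficient in $x_j$, and the first factor is omitted for $j=1$. These polynomials are nonzero and are computed in poly time. Where $F_{j-1}(x')\ne0$, the roots of $Q_j$ are simple, and they are the half-sums of pairs of roots of $F_j$. They include $\pm1$ and all roots of $F_j$. For real $x'$ they also include the real parts of the roots of $F_j$.

Start from the point $\mathbb R^0$ as the only 0-cell. Over a $(j-1)$-cell, the roots of $Q_j$ in $[-1,1]$ form an ordered list of analytic functions. The open band between two consecutive ones, $\theta<\theta'$, is a $j$-cell, and $F_j\neq0$ on it. Parametrize the band by
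$$x_j=\theta+s_j(\theta'-\theta),\qquad0<s_j<1.$$

There are poly many $k$-cells. They partition the cube up to a null set, and each is contained in $S$ or disjoint from it. Each is the image of $(0,1)^k$ under a triangular bijection $\psi$ with Jacobian $J=\prod(\theta'-\theta)\le2^k$. It therefore suffices to integrate $J$ over $[\varepsilon,1-\varepsilon]^k$, for a suitable $\varepsilon=2^{-\mathrm{poly}}$.

**Analytic continuation.** We claim that for each $j$ there is $\kappa_j=1/\mathrm{poly}$ with the following property. For every $s^0\in[\varepsilon,1-\varepsilon]^j$, the parametrization $\psi$ of a $j$-cell extends holomorphically to the polydisc
$$|s_i-s_i^0|<\kappa_j\min(s_i^0,1-s_i^0),\qquad i\le j,$$
and there $|\psi|\le2^{\mathrm{poly}}$ and $|F_j\circ\psi|\ge2^{-\mathrm{poly}}$.

This is trivial for $j=0$. Assume it for $j-1$. On that polydisc, the leading coefficients of $F_j$ and $Q_j$ and the discriminant of $Q_j$ have modulus between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$. So the roots of $Q_j$ are holomorphic, are bounded by $2^{\mathrm{poly}}$, and differ by at least $2^{-\mathrm{poly}}$. The logarithm of a difference of two distinct roots thus has real part bounded by poly. By the Borel–Carathéodory inequality, after shrinking the polydisc by a factor poly, every such difference stays within 1% of its value at the center. Choose $\kappa_j\le\kappa_{j-1}$ accordingly, with $\kappa_j\le1/100$.

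By symmetry assume that $s_j^0\le\frac12$. For a root $r$ of $F_j$, write
$$x_j-r=(\theta-r)+s_j(\theta'-\theta),$$
and let $\Delta$ be the value of $|x_j-r|$ at the center. At the center, $\theta$ is a real root of $Q_j$ nearest to $x_j$, and $\operatorname{Re}r$ is also a real root of $Q_j$. So the second summand has modulus at most $\Delta$, and the first at most $2\Delta$. On the polydisc each summand moves by at most 3% of its central modulus. Hence $|x_j-r|\ge\Delta/2$ throughout. Also $\Delta\ge s_j^0(\theta'-\theta)\ge2^{-\mathrm{poly}}$, the middle term being evaluated at the center. Multiplying over the roots $r$ and by $\operatorname{lc}(F_j)$ proves the claim.

**Quadrature.** Cut $[\varepsilon,1-\varepsilon]$ into poly many rational intervals, each of length at most $2^{-k-2}\kappa_k$ times its distance from $\{0,1\}$. On each product of $k$ such intervals, lemma 6 applies to $J$ with $M=2^{\mathrm{poly}}$. We integrate the interpolating polynomial exactly.

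The values of $J$ at the nodes are obtained by $k$ successive univariate root computations with poly many bits. This precision suffices because the roots are bounded by $2^{\mathrm{poly}}$ and are $2^{-\mathrm{poly}}$-separated. In particular, non-real roots are $2^{-\mathrm{poly}}$-far from the real axis, so the real roots and their order are identified correctly. Finally, the lower bound on $|F_k\circ\psi|$ lets us read off the signs of the input polynomials at one node. These signs tell us whether the cell lies in $S$. ∎

**Proof of theorem 3, part 3:** After scaling, apply lemma 15 to $X_{n+1}\cap B\cap[-1,1]^k$, where $X_n$ is given by theorem 4(2). The integral of $f$ is the difference between the volumes of the tame sets $\{0<y<f(x)\}$ and $\{f(x)<y<0\}$ over $B$. ∎

In particular, for bounded tame $f$ on $[0,1]$, the function $x\mapsto\int_0^xf$ is poly-time in the classical sense. A parametric integral $\int f(p,y)\,dy$ is poly-time whenever it has a polynomial modulus of continuity, since we can compute its average over a small cube of parameters.

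### 5.3 Notes on the Hypotheses

The graph definition of [Brv05] is needed even for continuous functions. The function $1/\ln(e/x)$, extended by 0 at $x=0$, is tame and continuous on $[0,1]$. It has no polynomial modulus of continuity, so it is not poly-time in the classical sense.

The restrictions in definition 2 cannot simply be dropped. If $\sin$ is allowed on all of $\mathbb R$, or $\Gamma$ on the whole negative axis, then $\mathbb Z$ is definable, and so are non-computable compact sets. If "analytic" is replaced by "$C^\infty$", theorem 3 implies $\mathrm P=\mathrm{NP}$ and $\mathrm{FP}=\#\mathrm P$, by [Fri84].

As in the simulation of BSS machines in [Brv05, Theorem 9], each set has its own algorithm, which uses a finite amount of information about that set. Here the information consists of a logarithmic formula, finitely many decompositions from theorem 8, and finitely many integer constants. We do not claim that it can be found effectively from the original formula. Doing so would decide the theory of the real exponential field, by applying the algorithm to $\{x:x=0\vee(x=1\wedge\Phi)\}$ for a sentence $\Phi$.

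The exponent in our running time also depends on the formula. We leave open whether every bounded set definable in $(\mathbb R,\exp)$ is computable in quasi-linear time, and whether theorem 4 extends from $\exp$ to all Pfaffian functions.
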